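\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{question}{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T_g}
\newcommand{\K}{\mathcal K_g}
\newcommand{\LL}{\mathcal L_g}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\step}[2]{\medskip\noindent$\bullet$ \textbf{Step #1.} \emph{#2}\par\smallskip}

\title{Trivalent graphs as commutators in the Torelli group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garoufalidis and Levine used finite type invariants of homology $3$-spheres to
map the $2m$-th rational lower central quotient of the Torelli group onto the
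space of connected trivalent graphs with $2m$ vertices, in genus at least
$5m+1$. We give a short proof of their theorem, valid in genus at least $3m$ and
for every Heegaard surface. Each connected graph is the image of a single
commutator, which is read off from the graph. The proof rests on one vanishing
lemma, obtained by twisting a handlebody along a disc and an annulus, and uses
no clasper calculus. The same commutators give the corresponding results for two
other subgroups of the mapping class group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Finite type invariants of integral homology $3$-spheres were defined by Ohtsuki
\cite{Oh}, and classified in terms of trivalent graphs in \cite{GO,LMO,Le}.
Extending Morita's work on the Casson invariant \cite{Mo1,Mo2}, Garoufalidis and
Levine \cite{GL} used these invariants to construct
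\begin{itemize}
\item cocycles of the abelianized Torelli group, with values in a space of graphs;
\item linear maps from the lower central quotients of the Torelli group
\emph{onto} the space of connected graphs.
\end{itemize}
The constructions are formal, and the difficulty lies in the surjectivity. The
purpose of this paper is to prove it by a direct argument. A comparison with the
original proof, and with a proof by claspers, is made in Section~\ref{sec.disc}.

\subsection{Trivalent graphs and the Torelli group}
Let $\M$ be the rational vector space on the oriented integral homology
$3$-spheres. Ohtsuki's filtration $\F_n\subset\M$ is spanned by the sums
\[
[M,K]=\sum_{K'\subset K}(-1)^{|K'|}M_{K'},
\]
where $K\subset M$ is a $\pm1$-framed link with $n$ components and zero linking
numbers, and $M_{K'}$ is the result of surgery on a sublink. Let $\A_m$ be the
space of vertex-oriented trivalent graphs with $2m$ vertices and $3m$ edges,
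modulo the AS and IHX relations, and let $\A_m^c$ be the span of the connected
graphs. By the classification theorem, $\F_{3m}/\F_{3m+1}=\A_m$.

Let $f\colon\Sigma\hookrightarrow M$ be a closed connected oriented surface of
genus $g$ in a homology sphere. It cuts $M$ into $M_+$ and $M_-$, with the
positive normal pointing into $M_+$. It is a \emph{Heegaard surface} if both are
handlebodies. Put $H=H_1(\Sigma;\Z)$, with intersection form $\omega$. The
kernels $L^\pm$ of $H\to H_1(M_\pm)$ form the \emph{Lagrangian pair} of $f$, and
$H=L^+\oplus L^-$. For a mapping class $h$ of $\Sigma$, let $M_h$ be obtained by
gluing $p\in\partial M_+$ to $h(p)\in\partial M_-$. Then
\begin{equation}\label{eq.absorb}
M_{rhs}\cong M_h\qquad\text{if $r$ extends over $M_-$ and $s$ extends over $M_+$.}
\end{equation}
On the Torelli group $\T$, the rule $t\mapsto M_t$ defines a linear map
$\Phi_f\colon\Q\T\to\M$.

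Let $\tau\colon\T\to U=\Lambda^3H/(\omega\wedge H)$ be Johnson's homomorphism,
and $\K$ its kernel. For a group $G$, let $G_n$ be the lower central series, let
$G(n)$ consist of the elements with a nonzero power in $G_n$, and put
$\G_nG=G(n)/G(n+1)$. Fix $m\ge1$. The two maps of \cite{GL} are given, modulo
$\F_{3m+1}$, by
\begin{align*}
C_f(\tau t_1,\dots,\tau t_{2m})&=\Phi_f\bigl((1-t_1)\cdots(1-t_{2m})\bigr)
   &&(t_i\in\T),\\
D_f(t)&=\Phi_f(1-t)=M-M_t &&(t\in\T(2m)).
\end{align*}
We assume $g\ge3$.\footnote{For $g\le2$ we have $\T=\K$. Both maps then vanish,
because $\Phi_f$ sends the $n$-th power of the augmentation ideal of $\Q\K$ into
$\F_{3n}$ \cite{GL2}.}

\subsection{Statement of the results}
The first two theorems are Theorems 1 and 5 of \cite{GL}. The second is the main
one. In \cite{GL}, its part (d) is stated for the standard splitting of $S^3$
and $g\ge5m+1$.

\begin{theorem}\label{thm.C}
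The map $C_f\colon U^{2m}\to\A_m$ is well defined and multilinear, and is a
cocycle of $U$. It satisfies $C_{fh}=C_f\circ h_*^{\otimes 2m}$ for every
mapping class $h$. Its pullback to $\T/\T(3)$ is a coboundary.
\end{theorem}

A \emph{bracketing} $B$ is a complete parenthesization of the word
$1,2,\dots,2m$. It can be evaluated in a group, using $[s,t]=sts^{-1}t^{-1}$, or
in an algebra, using $[u,v]=uv-vu$.

\begin{theorem}\label{thm.D}
$D_f$ is a well-defined linear map $\G_{2m}\T\otimes\Q\to\A^c_m$.
\begin{itemize}
\item[(a)] It is determined by $C_f$: for every bracketing $B$,
\[
D_f\bigl(B(t_1,\dots,t_{2m})\bigr)=-C_f\bigl(B(\tau t_1,\dots,\tau t_{2m})\bigr),
\]
where the bracket on the right is taken in the tensor algebra of $U$.
\end{itemize}
Suppose that $f$ is a Heegaard surface. Then:
\begin{itemize}
\item[(b)] $C_f$ and $D_f$ depend only on the Lagrangian pair. We write
$D_f=D_{L^+,L^-}$.
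\item[(c)] $D_{L^+,L^-}(t^{-1})=(-1)^mD_{L^-,L^+}(t)$.
\item[(d)] If $g\ge3m$, then $D_f$ is onto. Indeed, every connected graph is, up
to sign, the image of one commutator of length $2m$.
\item[(e)] Let $m=1$, and let $W_\lambda\colon\A_1\to\Q$ be induced by the Casson
invariant $\lambda$. On the $\Sp(H)$-invariant subspace of $\G_2\T\otimes\Q$ we
have $W_\lambda\circ D_f=-\frac1{24}d_1$, where $d_1$ is Morita's homomorphism
\cite{Mo1}.
\end{itemize}
\end{theorem}

Let $\LL$ be the group generated by the Dehn twists on curves whose homology
class lies in $L^+$. The next theorem recovers the surjectivity results of
\cite{GL} for $\K$ and $\LL$ (Theorem 7 there, and its corollary).

\begin{theorem}\label{thm.KL}
For the standard splitting of $S^3$ of genus $g\ge3m$, the space $\A_m^c$ is
spanned by the classes $S^3-S^3_t$ with
$t\in(\T)_{2m}\cap(\K)_m\cap(\LL)_{3m}$.
\end{theorem}

\subsection{Plan of the proof}
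Give each edge $e$ of a graph $\Gamma$ its own handle, with meridians
$x_e\in L^+$ and $y_e\in L^-$. A labelling of the half-edges by homology classes
gives a trivector at each vertex, on which we can evaluate $C_f$. If both halves
of each edge $e$ are labelled $x_e+y_e$, the value is $\pm\Gamma$: this is the
surgery definition of $\Gamma$, written with braids. The vanishing lemma says
that the value is zero unless $x_e$ comes before $y_e$ for every $e$. We use it
twice, first to discard all but one term in the expansion of the labels
$x_e+y_e$, and then to discard all but one term in the expansion of a commutator.

Section~\ref{sec.pre} lists the results we quote; none is taken from \cite{GL}.
Section~\ref{sec.proofs} proves Theorems \ref{thm.C} and \ref{thm.D}, the
essential part being \S\ref{sub.onto}. Section~\ref{sec.KL} proves
Theorem~\ref{thm.KL}.

\section{Preliminaries}\label{sec.pre}

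\subsection{Group rings}\label{sub.ring}
Let $I\subset\Q G$ be the augmentation ideal. We have
\begin{align}
1-st&=(1-s)+(1-t)-(1-s)(1-t),\label{eq.add}\\
1-[s,t]&=-[1-s,1-t]\,s^{-1}t^{-1}.\label{eq.comm}
\end{align}
Hence $1-t\in I^n$ for $t\in G_n$. The same holds for $t\in G(n)$, since
$1-t^k=(1-t)(1+\dots+t^{k-1})$ and the last factor is invertible modulo every
power of $I$. So $t\mapsto1-t$ defines a linear map
$\G_nG\otimes\Q\to I^n/I^{n+1}$, whose source is spanned by the commutators of
length $n$. For $n=1$ it is the usual isomorphism $H_1(G;\Q)\cong I/I^2$.

\subsection{Finite type invariants}
The following facts are needed even to state the theorems.

\smallskip\noindent
\textbf{(F1)} \emph{The definition of the map $\A_m\to\F_{3m}/\F_{3m+1}$}
\cite{Oh,GO}. A graph with a loop is zero by AS. Let $\Gamma$ have no loops, and
choose a sign $\epsilon_v$ at each vertex. For each set $S$ of vertices, let
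$K_S\subset S^3$ be a $+1$-framed link with one component for each edge and zero
linking numbers, whose triple linking numbers are the coefficients of
$\sum_{v\in S}\epsilon_v\,e_v\wedge e_v'\wedge e_v''$. Here $e_v,e_v',e_v''$ are
the edges at $v$. Then
\[
\sum_S(-1)^{|S|}[S^3,K_S]=\pm\Gamma\quad\text{in }\F_{3m}/\F_{3m+1}.
\]
In \cite{GO}, $K_S$ is a band sum of Borromean rings, one for each $v\in S$, and
the signs record the vertex orientation. The choice of $K_S$ does not matter,
because the class of $[S^3,K_S]$ depends only on the triple linking numbers
\cite{L1,GL1}.

\smallskip\noindent
\textbf{(F2)} \emph{The classification} \cite{GO,LMO,Le}. These maps identify
$\bigoplus_m\A_m$ with the graded coalgebra associated to $\M$, where
$\Delta(M)=M\otimes M$. The primitive elements are the combinations of connected
graphs. Reversing the orientation of manifolds acts on $\A_m$ by $(-1)^m$.

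\smallskip\noindent
\textbf{(F3)} \emph{The comparison of filtrations} \cite{GL2}. For the
augmentation ideal $I$ of $\Q\T$ and all $m\ge1$, we have
$\Phi_f(I^{2m-1})\subset\F_{3m}$. In particular $\Phi_f$ induces a map
$I^{2m}/I^{2m+1}\to\A_m$.

\subsection{Johnson's homomorphism and handlebodies}
Write $T_c$ for the Dehn twist on a curve $c$. We use the following results of
Johnson \cite{J1,J2}.

\smallskip\noindent
\textbf{(J1)} $\tau$ is onto, equivariant under the mapping class group, and
induces an isomorphism $H_1(\T;\Q)\cong U\otimes\Q$. It vanishes on twists about
separating curves.

\smallskip\noindent
\textbf{(J2)} If nonseparating curves $c,c'$ cobound a subsurface of genus one,
and $p,q$ are curves in that subsurface meeting once, then
$\tau(T_cT_{c'}^{-1})=\pm\,c\wedge p\wedge q$.

\smallskip\noindent
\textbf{(J3)} If $\Sigma'\subset\Sigma$ has one boundary component and genus at
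least $2$, every element of $\Lambda^3H_1(\Sigma')$ is realized under $\tau$ by
an element of $\T$ supported in $\Sigma'$.

\smallskip
We also use a classical fact \cite{Bi}.

\smallskip\noindent
\textbf{(H)} For a handlebody $V$, every symplectic automorphism of
$H_1(\partial V)$ preserving the kernel of $H_1(\partial V)\to H_1(V)$ is induced
by an orientation-preserving diffeomorphism of $V$.

\section{Proofs}\label{sec.proofs}

The arguments in \S\ref{sub.C} and \S\ref{sub.formal} are those of \cite{GL},
condensed. They are included for completeness.

\subsection{Proof of Theorem \ref{thm.C}}\label{sub.C}
By (J1) and (F3), $C_f$ is the composite
\[
(U\otimes\Q)^{\otimes2m}\cong(I/I^2)^{\otimes 2m}\longrightarrow
I^{2m}/I^{2m+1}\xrightarrow{\ \Phi_f\ }\A_m .
\]
A multilinear map is a cocycle. Equivariance follows from
$\Phi_{fh}(t)=\Phi_f(hth^{-1})$. Finally, put
$E(t_1,\dots,t_{2m-1})=\Phi_f\bigl((1-t_1)\cdots(1-t_{2m-1})\bigr)\in\A_m$. By
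(F3) and \S\ref{sub.ring}, this is a cochain on $\T/\T(3)$. Expand its coboundary
using \eqref{eq.add}. The products of $2m-1$ factors cancel in pairs, and what
remains is $\sum_{i=1}^{2m-1}(-1)^{i+1}C_f=C_f$. \qed

\subsection{Proof of Theorem \ref{thm.D}: the formal parts}\label{sub.formal}
The map $D_f$ is the composite $\G_{2m}\T\otimes\Q\to I^{2m}/I^{2m+1}\to\A_m$.
For $z=M-M_t$ we have $\Delta z=z\otimes M+M_t\otimes z$, and
$M\equiv M_t\equiv S^3$ modulo $\F_1$. So the class of $z$ is primitive, and lies
in $\A_m^c$ by (F2).

(a) Apply \eqref{eq.comm} to each of the $2m-1$ brackets.

(b) Let $f'\colon\Sigma\hookrightarrow M'$ be a Heegaard surface with the same
Lagrangian pair. By (H), there are orientation-preserving diffeomorphisms
$M_\pm\to M'_\pm$ whose boundary values $s_\pm$ lie in $\T$. Thus
$\Phi_f(z)=\Phi_{f'}(s_-zs_+^{-1})$. For $z\in I^{2m}$ we have
$s_-zs_+^{-1}\equiv z$ modulo $I^{2m+1}$, which proves (b).

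The mapping class group acts transitively on Lagrangian pairs, and
$D_{fh}(t)=D_f(hth^{-1})$. By (b), it therefore suffices to prove (d) and (e) for
one Heegaard surface in each genus.

(c) Reversing the orientation of $M$ exchanges the two sides of $\Sigma$, and
$(\overline M)_t=\overline{M_{t^{-1}}}$. Now use (F2).

(e) Here, as in \cite{GL}, we quote Morita's formula \cite[Theorem 6.1]{Mo1}. For
the standard splitting of $S^3$ and $t\in\K$, it reads
\[
\lambda(S^3_t)=\tfrac1{24}d_1(t)+q_f(\tau_2(t)).
\]
In it $q_f$ is linear, and the second Johnson homomorphism $\tau_2$ induces an
equivariant map from $\G_2\T\otimes\Q$ to a representation of $\Sp(H)$ with no
nonzero invariant vector. So $\tau_2$ kills the invariant subspace. Since
$W_\lambda D_f(t)=-\lambda(S^3_t)$, part (e) follows.

\subsection{Proof of Theorem \ref{thm.D}: surjectivity}\label{sub.onto}
Let $g\ge3m$.

\step{1}{The Heegaard surface.}
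Let $P$ be a disc with $g$ holes, $V=P\times[0,1]$ and $\Sigma=\partial V$. We
identify $P$ with $P\times\{1\}$, so that diffeomorphisms of $P$ fixing its
boundary act on $\Sigma$. Let $a_e\subset P$ be a curve encircling the $e$-th
hole. Join the holes to the outer boundary by disjoint arcs $r_e$, and put
$y_e=\partial(r_e\times[0,1])$. The curves $a_e$ and $y_e$ meet once. Their union
has a neighbourhood $\Sigma_e$ which is a one-holed torus, and the $\Sigma_e$ are
disjoint.

Let $\delta=\prod_eT_{a_e}^{\varepsilon}$, where the sign $\varepsilon$ is fixed
below. Let $M$ be obtained by gluing $M_+=\overline V$ to $M_-=V$ by $\delta$.
Then $y_e$ bounds a disc in $M_-$, and $x_e=\delta(y_e)\subset\Sigma_e$ bounds a
disc in $M_+$. These two curves meet once, so we have the standard splitting of
$S^3$. We drop $f$ from the notation, and orient the curves so that
\[
a_e=x_e+y_e\quad\text{in }H .
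\]
Let $H^e=H_1(\Sigma\setminus\Sigma_e)$ be the span of the $x_i,y_i$ with $i\ne e$.

Let $\beta$ be a product of commutators in the mapping class group of $P$. The
manifold $M_\beta$ is the open book with page $P$ and monodromy $\beta\delta$.
Filling in the holes of the page gives $S^3$, in which the holes sweep out a
closed pure braid $\widehat\beta$. Thus $M_\beta$ is surgery on $\widehat\beta$.
Linking numbers and framings are additive in the monodromy, so $\beta$
contributes nothing to them, while $\delta$ gives every strand the same framing
$\pm1$. We choose $\varepsilon$ so that
\begin{equation}\label{eq.book}
M_\beta\text{ is the result of $+1$ surgery on all components of }\widehat\beta .
\end{equation}

\step{2}{The vanishing lemma.}

\begin{lemma}\label{lem.van}
We have $C(u_1,\dots,u_{2m})=0$ if, for some $e$ and $k$, either
\begin{itemize}
\item[(i)] $u_1,\dots,u_{k-1}\in\Lambda^3H^e$ and $u_k\in y_e\wedge\Lambda^2H^e$, or
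\item[(ii)] $u_k\in x_e\wedge\Lambda^2H^e$ and $u_{k+1},\dots,u_{2m}\in\Lambda^3H^e$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider (i). The elements $p\wedge q$ with $\omega(p,q)=1$ span $\Lambda^2H^e$.
So we may assume that $u_k=y_e\wedge p\wedge q$, where $p,q$ is a homology basis
of a one-holed torus $Q\subset\Sigma\setminus\Sigma_e$. Choose a pair of pants
$R$ outside $Q$, bounded by $y_e$, by $d=\partial Q$ and by a third curve $c$.
Put
\[
t=T_{y_e}T_c^{-1}T_d\in\T .
\]
By (J1) and (J2), $\tau(t)=\pm u_k$.

Let $s$ be any diffeomorphism supported outside $\Sigma_e$. We claim that
\[
sts^{-1}=T_{y_e}\,T_{s(c)}^{-1}T_{s(d)}
\]
extends over $M_-$. The curve $y_e$ bounds a disc in $M_-$, and twisting along
this disc extends $T_{y_e}$. The union of the disc with $s(R)$ is an annulus
bounded by $s(c)$ and $s(d)$. Push its interior into $M_-$. Twisting along this
annulus extends $T_{s(c)}^{-1}T_{s(d)}$, which proves the claim.

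By \eqref{eq.absorb}, it follows that for all such $s\in\T$ and all $z\in\Q\T$,
\[
\Phi\bigl(s(1-t)z\bigr)=\Phi(sz)-\Phi\bigl((sts^{-1})sz\bigr)=0 .
\]
By (J3), we can realize $u_1,\dots,u_{k-1}$ by elements $t_1,\dots,t_{k-1}$
supported outside $\Sigma_e$. Then $(1-t_1)\cdots(1-t_{k-1})$ is a linear
combination of such elements $s$, and (i) follows. For (ii), use $x_e$, $M_+$ and
the identity $z(1-t)s=zs(1-s^{-1}ts)$.
\end{proof}

\step{3}{A graph as a value of $C$.}
Let $\Gamma$ be a graph without loops, with vertices numbered $1,\dots,2m$ and
edges numbered $1,\dots,3m$. For a vertex $v$ with edges $i,j,k$, put
$w_v=a_i\wedge a_j\wedge a_k$.

\begin{lemma}\label{lem.braid}
$C(w_1,\dots,w_{2m})=\pm\Gamma$.
\end{lemma}

\begin{proof}
We work in a subdisc of $P$ containing just the first $3m$ holes. The other holes
contribute split unknots in \eqref{eq.book}, which can be discarded. For a vertex
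$v$ with edges $i,j,k$, choose curves $\alpha$ and $\gamma$ meeting in two
points, where $\alpha$ encloses just the holes $i,j$ and $\gamma$ just the holes
$j,k$. Put $\beta_v=[T_\alpha,T_\gamma]$. This is the Borromean braid on the
strands $i,j,k$. It becomes trivial when any one of these strands is deleted, and
its only nonzero triple linking number is $\mu_{ijk}=\pm1$.

First we check that $\beta_v\in\T$ and $\tau(\beta_v)=\pm w_v$. Let $\alpha'$ be
the copy of $\alpha$ in $P\times\{0\}$, and put $b=T_\alpha T_{\alpha'}^{-1}\in\T$.
Since $\alpha'$ misses $\alpha$ and $\gamma$, we have $\beta_v=[b,T_\gamma]\in\T$.
The curves $\alpha,\alpha'$ cobound a subsurface of genus one. It contains $a_j$
and the curve $q=\partial(r\times[0,1])$, where $r$ is an arc inside $\alpha$
from hole $i$ to hole $j$. As $\alpha=\pm a_i\pm a_j$ in $H$, (J2) gives
$\tau(b)=\pm\,a_i\wedge a_j\wedge q$. The twist $T_\gamma$ fixes $a_i$ and $a_j$,
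and sends $q$ to $q\pm a_j\pm a_k$. Hence
$\tau(\beta_v)=\tau(b)-(T_\gamma)_*\tau(b)=\pm w_v$.

Now let $K_S$ be the closure of $\prod_{v\in S}\beta_v$, the product being taken
in increasing order. Triple linking numbers add under composition of pure braids
with zero linking numbers, so the $K_S$ are links as in (F1). Fix a proper subset
of the components. It omits some edge; let $v$ be an end of that edge. The
corresponding sublink of $K_S$ does not depend on whether $v\in S$, so its
contributions to the sum in (F1) cancel in pairs. Only surgery on the whole link
remains, and \eqref{eq.book} gives
\[
\pm\Gamma=\sum_S(-1)^{|S|}S^3_{K_S}
=\Phi\bigl((1-\beta_1)\cdots(1-\beta_{2m})\bigr)=\pm\,C(w_1,\dots,w_{2m}).\qedhere
\]
\end{proof}

\step{4}{Expanding the labels.}
Label each edge $e$ by $x_e$ at its lower-numbered end, and by $y_e$ at its
higher-numbered end. Let $u_v$ be the wedge of the three labels at $v$.

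Substitute $a_e=x_e+y_e$ in Lemma~\ref{lem.braid} and expand. The handle $e$
occurs in exactly two of the $2m$ arguments, once in each. By
Lemma~\ref{lem.van}, a term vanishes if its first occurrence is $y_e$ or its
second occurrence is $x_e$. One term is left:
\begin{equation}\label{eq.word}
C(u_1,\dots,u_{2m})=\pm\Gamma .
\end{equation}

\step{5}{Expanding the commutator.}
Call a bracketing $B$ \emph{linked} if, for each bracket $[X,Y]$ in it, some edge
of $\Gamma$ joins a vertex in $X$ to a vertex in $Y$. Let $B$ be linked, and
choose $t_v\in\T$ with $\tau(t_v)=\pm u_v$.

The tensor $B(u_1,\dots,u_{2m})$ is a signed sum of words, one for each way of
ordering the two halves of every bracket. Suppose that a word puts $Y$ before $X$
for some bracket $[X,Y]$, and let $e$ be an edge joining them. Then $y_e$ occurs
before $x_e$, and $C$ kills the word by Lemma~\ref{lem.van}(i). The only other
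word is $u_1\otimes\dots\otimes u_{2m}$. By (a) and \eqref{eq.word},
\begin{equation}\label{eq.main}
D\bigl(B(t_1,\dots,t_{2m})\bigr)=\pm\Gamma .
\end{equation}

If $\Gamma$ is connected, number its vertices so that each one after the first is
adjacent to an earlier one. Then $[\dots[[1,2],3],\dots,2m]$ is linked. This
proves (d), and completes the proof of Theorem~\ref{thm.D}. \qed

\medskip
For example, up to sign the tetrahedron is the image of the commutator
$[[[t_1,t_2],t_3],t_4]$ in genus $6$, where the $\tau(t_v)$ are
\[
x_1\wedge x_2\wedge x_3,\qquad y_1\wedge x_4\wedge x_5,\qquad
y_2\wedge y_4\wedge x_6,\qquad y_3\wedge y_5\wedge y_6 .
\]

\section{Results for the subgroups $\K$ and $\LL$}\label{sec.KL}

We prove Theorem~\ref{thm.KL} by choosing the bracketing and the elements $t_v$
in \eqref{eq.main} with more care.

\subsection{The group $\K$}
It is well known that $\A_m^c$ is spanned by graphs with a cycle through all the
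vertices. Indeed, if a cycle in a connected graph misses a vertex, apply IHX to
an edge joining the cycle to a vertex off it. The two resulting graphs are
connected and have longer cycles.

Let $\Gamma$ have such a cycle, and number the vertices along it. Then $\Gamma$
has no loops, and
\[
B=\bigl[\dots\bigl[[[1,2],[3,4]],[5,6]\bigr],\dots,[2m-1,2m]\bigr]
\]
is linked. Since $[t_{2i-1},t_{2i}]\in\K$, the commutator $t=B(t_1,\dots,t_{2m})$
lies in $(\T)_{2m}\cap(\K)_m$.

\subsection{The group $\LL$}
The Torelli group normalizes $\LL$. If we put $(\LL)_0=\T\LL$, then
$[(\LL)_p,(\LL)_q]\subset(\LL)_{p+q}$ for all $p,q\ge0$.

For a vertex $v$ with edges $i,j,k$, start with $s\in\T$ such that
$\tau(s)=y_i\wedge y_j\wedge y_k$. For each label $x_e$ at $v$, replace $s$ by
$[T_{x_e},s]$. This stays in $\T$, replaces $y_e$ by $\pm x_e$ in $\tau(s)$, and
moves $s$ one step down the series $(\LL)_p$. We obtain
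$t_v\in\T\cap(\LL)_{n_v}$ with $\tau(t_v)=\pm u_v$, where $n_v$ is the number of
labels $x_e$ at $v$. Each edge has one such label, so $\sum_vn_v=3m$ and
$t\in(\LL)_{3m}$. By \eqref{eq.main}, $S^3-S^3_t=\pm\Gamma$. This proves
Theorem~\ref{thm.KL}. \qed

\section{Discussion}\label{sec.disc}

\subsection{Comparison with the proof of Garoufalidis and Levine}
In \cite{GL} the surjectivity is first proved for a group of the type $\LL$, and
then transferred to $\K$ and $\T$. That proof assembles a surface from pieces of
genus two along a three-coloured chord diagram. It passes to a second space of
graphs with univalent vertices, builds a commutator by a rewriting procedure with
error terms, and uses handle slides to make the surface independent of the graph.
None of these steps is needed here. We do keep one of its ideas: arrange that
only one ordering of the factors contributes.

\subsection{Comparison with clasper calculus}
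A second route goes through the calculus of claspers of Goussarov and Habiro
\cite{Ha,GGP}. Habiro and Massuyeau \cite{HM} describe the map from the Torelli
Lie algebra to the Lie algebra of homology cylinders by diagrams, in which the
bracket glues legs together. One can deduce surjectivity by closing up these
cylinders in $S^3$. I have not seen the deduction written out, but it should be
regarded as known. It leads to the same commutators and the same bound $3m$, and
I claim no priority for these.

That route requires the surgery map on diagrams to be well defined and to respect
brackets, which rests on the clasper moves and the zip construction. It also
requires a comparison of clasper surgery with the definition (F1). The
contribution of this paper is to replace all of this by Lemmas \ref{lem.van} and
\ref{lem.braid}.

\subsection{Sources of the ingredients}
Twists along discs and annuli are classical. The case $k=1$ of
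Lemma~\ref{lem.van}(i) follows from Morita's description of the Johnson image of
the handlebody group \cite[Lemma 4.6]{Mo2}. The general case plays the part of
the rule that surgery on a clasper with a trivial leaf has no effect \cite{GGP}.
Borromean pure braids were used to study Ohtsuki's filtration in \cite{GL1}. The
embedding of pure braids in the mapping class group goes back to Oda, and was
applied to lower central series by Levine \cite{L2}. The formula for
$\tau(\beta_v)$ is due to Childers \cite{Ch}, and independently to Church and to
Putman. That each connected graph is realized by some homology sphere was also
shown by Le \cite{Le}.

\subsection{A question}
The bound $3m$ is sharp for $m=1$, but one handle for each edge seems wasteful in
general.

\begin{question}
What is the least genus for which $D_f$ maps onto $\A_m^c$?
\end{question}

A bound independent of $m$ would imply that $\dim\A^c_m$ grows at most
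exponentially, since $\dim(\G_{2m}\T\otimes\Q)\le(\operatorname{rank}U)^{2m}$.

\end{document}
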